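\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\longrightarrow}}
\providecommand{\qed}{}
\renewcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the CLT for the $L^{2}$ modulus\\
of continuity of Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li, Marcus and Rosen proved that Brownian local time satisfies
\[
\frac{\int_{-\infty}^{\infty}(L^{x+h}_{t}-L^{x}_{t})^{2}\,dx-4ht}{h^{3/2}}
\law\left(\frac{64}{3}\int_{-\infty}^{\infty}(L^{x}_{t})^{2}\,dx\right)^{1/2}\eta
\]
as $h\to0$, where $\eta$ is an independent standard normal variable. We give a
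short, self-contained proof by ordinary It\^o calculus. The cancellation that
the theorem requires comes from the orthogonality of stochastic integrals whose
integrands have disjoint supports. The only moment estimate for local times that
we use is $E\int(L^{x}_{t})^{2}\,dx\le 2t^{3/2}$.
\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion on the line, started at $0$, and let
$L^{x}_{t}$ be its jointly continuous local time. Integrals with no indicated
range are over $\mathbb{R}$. Marcus and Rosen \cite{MR1} found the first order
behavior of the $L^{p}$ norms of the spatial increments of local times. For
Brownian motion and $p=2$ their result reads
\begin{equation}
\lim_{h\downarrow0}\frac1h\int(L^{x+h}_{t}-L^{x}_{t})^{2}\,dx=4t
\qquad\mbox{a.s.}\label{lln}
\end{equation}
Chen, Li, Marcus and Rosen \cite{CLMR}, who came to this integral through a
polymer model, determined the fluctuations in (\ref{lln}). Set
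\[
\alpha_{t}=\int(L^{x}_{t})^{2}\,dx ,
\]
and let $\eta$ be a standard normal variable independent of all the Brownian
motions under discussion. The purpose of this paper is to give a simple proof of
their theorem.

\begin{theorem}\label{theo-main}
For every $t\ge0$, as $h\downarrow0$,
\begin{equation}
\frac{\int(L^{x+h}_{t}-L^{x}_{t})^{2}\,dx-4ht}{h^{3/2}}
\law\left(\frac{64}{3}\right)^{1/2}\sqrt{\alpha_{t}}\;\eta .\label{clt-h}
\end{equation}
Equivalently, as $t\to\infty$,
\begin{equation}
\frac{\int(L^{x+1}_{t}-L^{x}_{t})^{2}\,dx-4t}{t^{3/4}}
\law\left(\frac{64}{3}\right)^{1/2}\sqrt{\alpha_{1}}\;\eta .\label{clt-t}
\end{equation}
\end{theorem}

Only (\ref{clt-h}) with $t>0$ needs proof. Indeed, by Brownian scaling its
left-hand side has the law of $t^{3/4}$ times the left-hand side of
(\ref{clt-t}) at time $t/h^{2}$, and $\alpha_{t}$ has the law of
$t^{3/2}\alpha_{1}$.

A few more lines give the companion result of \cite{CLMR}. Let $\wt L^{x}_{t}$
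be the local time of a Brownian motion $\wt B$ independent of $B$, and set
$\beta_{s,t}=\int L^{x}_{s}\wt L^{x}_{t}\,dx$.

\begin{theorem}\label{theo-two}
For every $s,t\ge0$, as $h\downarrow0$,
\begin{equation}
\frac{\int(L^{x+h}_{s}-L^{x}_{s})(\wt L^{x+h}_{t}-\wt L^{x}_{t})\,dx}{h^{3/2}}
\law\left(\frac{32}{3}\right)^{1/2}\sqrt{\beta_{s,t}}\;\eta .\label{clt-two}
\end{equation}
\end{theorem}

Several proofs of Theorem \ref{theo-main} are known. The one in \cite{CLMR}
finds the limits of all moments at an exponential time and then inverts a
Laplace transform. (It therefore also gives convergence of moments, which we do
not consider.) Campese \cite{C} and Campese, Lengert and Podolskij \cite{CLP}
treat much more general functionals, starting from Perkins' theorem \cite{P}
that $x\mapsto L^{x}_{t}$ is a semimartingale.

The proofs closest to ours are those of Hu and Nualart \cite{HN} and Rosen
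\cite{R1}. Both write the left-hand side of (\ref{clt-h}) as an It\^o integral
plus a small error, and so do we. The real work is then to find the limits of
two brackets: that of the It\^o integral with $B$, and that of the integral with
itself. Rosen deduces both limits from the continuous differentiability of
renormalized double and triple intersection local times, which is the subject of
a separate paper \cite{R2}. Hu and Nualart obtain the It\^o integral from the
Clark--Ocone formula and heat kernel estimates. They handle the first bracket by
a second moment computation over three orderings of four time variables. For the
second they use time reversal, backward It\^o integrals and $L^{p}$ estimates
for the uniform modulus of continuity of local time.

Here both limits come from one elementary statement, Lemma \ref{lem-av}, which
is the new ingredient. We write the integrand as $N^{B_{s}}_{s}$, where for each
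fixed level $y$ the process $N^{y}$ is a martingale that moves only while $B$ is
within $h$ of $y$. Martingales at levels more than $2h$ apart are orthogonal, so
their averages over $y$ tend to zero. Doob's inequality lets us freeze the time
variable on short intervals, and this turns an integral along the Brownian path
into such an average. Applied to $N^{y}$ this gives the first bracket, and
applied to $(N^{y})^{2}-\langle N^{y}\rangle$ it gives the second. No Malliavin
calculus, backward integration, triple intersection local time or transition
density estimate is needed.

Some further debts should be recorded. The study of spatial increments of local
time through Tanaka's formula and asymptotically orthogonal martingales goes
back to Yor \cite{Y}. Subtracting the bracket from the square, and evaluating
the bracket term as in (\ref{A-lim}), is the forward counterpart of a step in
\cite{HN}. A division of time into short intervals is used, within the method of
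moments, by Marcus and Rosen \cite{MR2}. Finally, Lemma \ref{lem-clt} is a form
of a theorem of Rootz\'en \cite{Ro}; see also Jacod \cite{J}. It does the job
that the asymptotic Knight theorem does in \cite{HN,R1}. For completeness we
prove it, by the usual exponential martingale argument.

Section \ref{sec-main} states three lemmas and derives Theorem \ref{theo-main}
from them. Their proofs occupy Sections \ref{sec-rep}, \ref{sec-av} and
\ref{sec-clt}. Theorem \ref{theo-two}, which plays no part in the proof of
Theorem \ref{theo-main}, is treated in Section \ref{sec-two}.

We take for granted the formulas of It\^o and Tanaka, the occupation times
formula, and the inequalities of Doob and Burkholder--Davis--Gundy, all of which
are in \cite{RY}. We also use the stochastic Fubini theorem in the following
form (see e.g.\ \cite{V}): the $dx$ and $dB_{s}$ integrals of a jointly
measurable, predictable integrand $K(x,s)$ can be interchanged if
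\begin{equation}
\int\Big(E\int_{0}^{t}K(x,s)^{2}\,ds\Big)^{1/2}dx<\infty .\label{fub}
\end{equation}

\section{Proof of Theorem \ref{theo-main}}\label{sec-main}

We work with the completed filtration
$\FF_{s}=\GG\vee\sigma(B_{r};\,r\le s)$, where $\GG$ is independent of $B$.
(Except in Section \ref{sec-two}, $\GG$ may be taken to be trivial.) The random
fields introduced below depend on $h$, although the notation does not show it.

Let
\[
M^{x}_{s}=\int_{0}^{s}1_{(x,x+h]}(B_{r})\,dB_{r},\qquad
R^{x}_{s}=\int_{0}^{B_{s}}1_{(x,x+h]}(u)\,du .
\]
Subtracting Tanaka's formula at $x+h$ from Tanaka's formula at $x$ gives
\begin{equation}
2M^{x}_{s}=(L^{x+h}_{s}-L^{x}_{s})+2R^{x}_{s}.\label{tanaka}
\end{equation}
We use the jointly continuous version of $M$ provided by (\ref{tanaka}). Put
$\phi_{h}(u)=h^{-3/2}(h-|u|)^{+}$ and
\begin{equation}
N^{y}_{s}=h^{-3/2}\int_{y-h}^{y}M^{x}_{s}\,dx
=\int_{0}^{s}\phi_{h}(B_{r}-y)\,dB_{r}.\label{N}
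\end{equation}
The first expression is the definition. It shows that $N$ is jointly continuous,
so that $N^{B_{s}}_{s}$ is a continuous adapted process. The second holds for
each fixed $y$, by the stochastic Fubini theorem. It shows that $N^{y}$ is a
martingale with bracket
\begin{equation}
A^{y}_{s}=\int_{0}^{s}\phi_{h}^{2}(B_{r}-y)\,dr
=\int\phi_{h}^{2}(u)\,L^{y+u}_{s}\,du,
\quad\mbox{where}\quad\int\phi_{h}^{2}(u)\,du=\frac23 .\label{A}
\end{equation}

We need one estimate on local times. The strong Markov property at the hitting
time $T_{y}$ of $y$ gives
$E(L^{y}_{t})^{2}\le P(T_{y}\le t)\,E(L^{0}_{t})^{2}=t\,P(|B_{t}|\ge|y|)$.
Integrating in $y$, we get
\begin{equation}
E\alpha_{t}\le 2t\,E|B_{t}|\le2t^{3/2}.\label{alpha}
\end{equation}

In the next three lemmas $t>0$ is fixed.

\begin{lemma}\label{lem-rep}
For each $h>0$, almost surely,
\[
\int(L^{x+h}_{t}-L^{x}_{t})^{2}\,dx
=4ht+8h^{3/2}\int_{0}^{t}N^{B_{s}}_{s}\,dB_{s}+\rho_{h},
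\]
where $|\rho_{h}|\le h^{2}\,(8\sup_{x}L^{x}_{t}+4|B_{t}|)$.
\end{lemma}

\begin{lemma}\label{lem-av}
For each $h>0$ let $\{X^{y}_{s};\,y\in\mathbb{R},\,0\le s\le t\}$ be a jointly
continuous random field such that every $X^{y}$ is a square integrable
martingale. Suppose that, with a constant $C$ that does not depend on $h$,
\begin{gather}
\int E(X^{y}_{t})^{2}\,dy\le C,\label{bound}\\
E(X^{y}_{s}X^{z}_{s})=0\qquad\mbox{for }s\le t\mbox{ and }|y-z|>2h.\label{orth}
\end{gather}
Then $\int_{0}^{t}X^{B_{s}}_{s}\,ds\to0$ in $L^{1}$ as $h\to0$.
\end{lemma}

\begin{lemma}\label{lem-clt}
For each $h>0$ let $H$ be a predictable process such that
$V_{h}=\int_{0}^{t}H_{r}^{2}\,dr$ is almost surely finite. Suppose that, in
probability as $h\to0$,
\begin{equation}
\int_{0}^{s}H_{r}\,dr\to0\quad\mbox{for each }s\le t,
\qquad\mbox{and}\qquad V_{h}\to V,\label{hyp}
\end{equation}
where $V$ is a finite random variable. Then
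$\int_{0}^{t}H_{r}\,dB_{r}\law\sqrt V\,\eta$, with $\eta$ independent of $V$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{theo-main} }
We check that Lemma \ref{lem-av} applies both to $N$ and to
\[
Q^{y}_{s}=(N^{y}_{s})^{2}-A^{y}_{s}=2\int_{0}^{s}N^{y}_{r}\,dN^{y}_{r}.
\]
We have $E(N^{y}_{t})^{2}=EA^{y}_{t}$ and, by the Burkholder--Davis--Gundy
inequality, $E\sup_{s\le t}(Q^{y}_{s})^{2}\le c\,E(A^{y}_{t})^{2}$ for a
universal constant $c$. Since $A^{y}_{t}\le t/h$, both $N^{y}$ and $Q^{y}$ are
square integrable martingales. By (\ref{A}) and Minkowski's inequality,
\[
\int A^{y}_{t}\,dy=\frac{2t}{3},\qquad
\int(A^{y}_{t})^{2}\,dy\le\frac49\,\alpha_{t}.
\]
In view of (\ref{alpha}), both fields satisfy (\ref{bound}). If $|y-z|>2h$, then
$\phi_{h}(\cdot-y)$ and $\phi_{h}(\cdot-z)$ have disjoint supports. Hence
\[
\langle N^{y},N^{z}\rangle_{s}=0,\qquad
\langle Q^{y},Q^{z}\rangle_{s}
=4\int_{0}^{s}N^{y}_{r}N^{z}_{r}\,d\langle N^{y},N^{z}\rangle_{r}=0,
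\]
and both fields satisfy (\ref{orth}). We conclude that for every $t>0$
\begin{equation}
\int_{0}^{t}N^{B_{s}}_{s}\,ds\to0\qquad\mbox{and}\qquad
\int_{0}^{t}\big\{(N^{B_{s}}_{s})^{2}-A^{B_{s}}_{s}\big\}\,ds\to0
\qquad\mbox{in }L^{1}.\label{two-lim}
\end{equation}

Almost surely $L^{y}_{s}$ is uniformly continuous on $\mathbb{R}\times[0,t]$, so
(\ref{A}) shows that $A^{y}_{s}\to\frac23L^{y}_{s}$ uniformly on this set. Using
the occupation times formula for functions of time and space, we get
\begin{equation}
\int_{0}^{t}A^{B_{s}}_{s}\,ds\to\frac23\int_{0}^{t}L^{B_{s}}_{s}\,ds
=\frac23\int\!\!\int_{0}^{t}L^{y}_{s}\,d_{s}L^{y}_{s}\,dy
=\frac{\alpha_{t}}{3}\qquad\mbox{a.s.}\label{A-lim}
\end{equation}
By (\ref{two-lim}) and (\ref{A-lim}), the process $H_{s}=8N^{B_{s}}_{s}$
satisfies (\ref{hyp}) with $V=64\alpha_{t}/3$. Lemmas \ref{lem-rep} and
\ref{lem-clt} now give (\ref{clt-h}).\qed

\section{Proof of Lemma \ref{lem-rep}}\label{sec-rep}

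By It\^o's formula,
\[
(M^{x}_{t})^{2}=\int_{0}^{t}1_{(x,x+h]}(B_{s})\,ds
+2\int_{0}^{t}M^{x}_{s}\,1_{(x,x+h]}(B_{s})\,dB_{s}.
\]
The last integrand satisfies (\ref{fub}), since for $s\le t$ we have
$E(M^{x}_{s})^{2}\le t\,P(\sup_{r\le t}|B_{r}|\ge|x|-h)$, which has Gaussian
decay in $x$. Integrate in $x$, noting that $B_{s}\in(x,x+h]$ exactly when
$x\in[B_{s}-h,B_{s})$. By the definition of $N$ the result is
\begin{equation}
\int(M^{x}_{t})^{2}\,dx=ht+2h^{3/2}\int_{0}^{t}N^{B_{s}}_{s}\,dB_{s}.
\label{Msq}
\end{equation}
Squaring (\ref{tanaka}) and using (\ref{Msq}), we obtain the identity in the
lemma with
\[
\rho_{h}=-4\int(R^{x}_{t})^{2}\,dx-4\int R^{x}_{t}\,(L^{x+h}_{t}-L^{x}_{t})\,dx .
\]
Since $|R^{x}_{t}|\le h$ and $\int|R^{x}_{t}|\,dx=h|B_{t}|$,
\begin{equation}
\int(R^{x}_{t})^{2}\,dx\le h^{2}|B_{t}|.\label{err1}
\end{equation}
Also $R^{x-h}_{t}-R^{x}_{t}=(h-|B_{t}-x|)^{+}-(h-|x|)^{+}$, and each of the two
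terms on the right has integral $h^{2}$. Therefore
\begin{equation}
\Big|\int R^{x}_{t}\,(L^{x+h}_{t}-L^{x}_{t})\,dx\Big|
=\Big|\int(R^{x-h}_{t}-R^{x}_{t})\,L^{x}_{t}\,dx\Big|
\le2h^{2}\sup_{x}L^{x}_{t}.\label{err2}
\end{equation}
The bound on $\rho_{h}$ follows.\qed

\section{Proof of Lemma \ref{lem-av}}\label{sec-av}

For a random function $g=\{g^{y};\,y\in\mathbb{R}\}$ write
$\|g\|^{2}=E\int(g^{y})^{2}\,dy$. By (\ref{bound}) and the martingale property,
$\|X_{s}\|^{2}\le C$ for all $s\le t$.

We first show that if $s\le t$, $\|g\|<\infty$ and $g$ does not depend on $h$,
then
\begin{equation}
\lim_{h\to0}E\Big|\int X^{y}_{s}\,g^{y}\,dy\Big|=0.\label{weak}
\end{equation}
(No adaptedness or independence is required of $g$.) The expectation is at most
$\sqrt C\,\|g\|$ for every $h$. It is therefore enough to take
$g^{y}=\xi1_{I}(y)$, with $\xi$ a bounded random variable and $I$ a bounded
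interval, since these functions span a dense subspace of $L^{2}(P\times dy)$.
For such $g$, (\ref{weak}) holds because, by (\ref{orth}),
\[
E\Big(\int_{I}X^{y}_{s}\,dy\Big)^{2}
\le\iint_{|y-z|\le2h}\frac{E(X^{y}_{s})^{2}+E(X^{z}_{s})^{2}}{2}\,dy\,dz
\le4hC .
\]

Now fix $n$, let $t_{j}=jt/n$, and for $0\le j<n$ set
\[
\ell^{y}_{j}=L^{y}_{t_{j+1}}-L^{y}_{t_{j}},\qquad
D^{y}_{j}=\sup_{t_{j}\le s\le t_{j+1}}|X^{y}_{s}-X^{y}_{t_{j}}| .
\]
For $s\in[t_{j},t_{j+1}]$ we have
$|X^{B_{s}}_{s}-X^{B_{s}}_{t_{j}}|\le D^{B_{s}}_{j}$. The occupation times
formula, applied path by path on each of these intervals, gives
\begin{equation}
\Big|\int_{0}^{t}X^{B_{s}}_{s}\,ds\Big|
\le\sum_{j}\Big|\int X^{y}_{t_{j}}\,\ell^{y}_{j}\,dy\Big|
+\sum_{j}\int D^{y}_{j}\,\ell^{y}_{j}\,dy .\label{freeze}
\end{equation}
By Doob's inequality and the orthogonality of martingale increments,
\[
\sum_{j}\|D_{j}\|^{2}\le4\sum_{j}\|X_{t_{j+1}}-X_{t_{j}}\|^{2}\le4C .
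\]
By the Markov property, $\int(\ell^{y}_{j})^{2}\,dy$ has the law of
$\alpha_{t/n}$. Hence, by (\ref{alpha}),
\[
\sum_{j}\|\ell_{j}\|^{2}=n\,E\alpha_{t/n}\le2t^{3/2}n^{-1/2}.
\]
Take expectations in (\ref{freeze}). We apply (\ref{weak}) to the first sum and
the Cauchy--Schwarz inequality to the second, and obtain
\[
\limsup_{h\to0}E\Big|\int_{0}^{t}X^{B_{s}}_{s}\,ds\Big|
\le\big(8Ct^{3/2}\big)^{1/2}\,n^{-1/4}.
\]
Since $n$ is arbitrary, the lemma is proved.\qed

\section{Proof of Lemma \ref{lem-clt}}\label{sec-clt}

We may replace $H$ by $\lambda H$ for any real $\lambda$, so it suffices to show
that
\begin{equation}
E\exp\Big(i\int_{0}^{t}H_{r}\,dB_{r}\Big)\to Ee^{-V/2}.\label{cf}
\end{equation}

Assume first that $V_{h}\le k$ for all $h$, where $k$ is a constant. Let
\[
\EE(H)=\exp\Big(i\int_{0}^{t}H_{r}\,dB_{r}+\frac12\int_{0}^{t}H_{r}^{2}\,dr\Big).
\]
If $f$ is a real, nonrandom step function, then $\EE(H+f)$ is the terminal value
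of a martingale that starts at $1$ and is bounded uniformly in $h$. Moreover
\[
\EE(H)\,\EE(f)=\EE(H+f)\exp\Big(-\int_{0}^{t}H_{r}f_{r}\,dr\Big),
\]
and by (\ref{hyp}) the last factor tends to $1$, boundedly and in probability.
Hence
\begin{equation}
E\big(\EE(H)\,Y\big)\to EY\label{wk}
\end{equation}
whenever $Y=\zeta\,\EE(f)$ with $\zeta$ bounded and $\GG$--measurable. By the
uniqueness theorem for Fourier transforms, these $Y$ span a dense subspace of
$L^{2}(\FF_{t})$. As $|\EE(H)|\le e^{k/2}$, (\ref{wk}) holds for all
$Y\in L^{2}(\FF_{t})$, and in particular for $Y=e^{-V/2}$. This proves
(\ref{cf}), because its left-hand side is $E(\EE(H)e^{-V_{h}/2})$ and
$e^{-V_{h}/2}\to e^{-V/2}$ in $L^{1}$.

In general let $H'=H1_{[0,\tau]}$, where $\tau$ is the first time $s$ at which
$\int_{0}^{s}H_{r}^{2}\,dr=k$, and $\tau=t$ if there is no such time. By the
Cauchy--Schwarz inequality, for every $n$,
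\[
\sup_{s\le t}\Big|\int_{0}^{s}H'_{r}\,dr\Big|
\le\sup_{s\le t}\Big|\int_{0}^{s}H_{r}\,dr\Big|
\le\max_{j\le n}\Big|\int_{0}^{jt/n}H_{r}\,dr\Big|
+\Big(\frac{tV_{h}}{n}\Big)^{1/2}.
\]
Letting $h\to0$ and then $n\to\infty$, we see that $H'$ satisfies (\ref{hyp}),
and therefore (\ref{cf}), with $V\wedge k$ in place of $V$. The It\^o integrals
of $H$ and $H'$ agree on $\{V_{h}<k\}$, and
$\limsup_{h\to0}P(V_{h}\ge k)\le P(V\ge k)$. Letting $k\to\infty$ gives
(\ref{cf}) for $H$.\qed

\section{Proof of Theorem \ref{theo-two}}\label{sec-two}

Take $\GG=\sigma(\wt B)$, and mark with a tilde the fields built from $\wt B$.
Multiply (\ref{tanaka}) for $B$ at time $s$ by (\ref{tanaka}) for $\wt B$ at
time $t$, and integrate in $x$. The three terms that contain $R$ or $\wt R$ are
almost surely $O(h^{2})$, by the arguments for (\ref{err1}) and (\ref{err2}).
Thus, up to an error $O(h^{1/2})$, the left-hand side of (\ref{clt-two}) is
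\[
4h^{-3/2}\int M^{x}_{s}\,\wt M^{x}_{t}\,dx=\int_{0}^{s}H_{r}\,dB_{r},
\qquad H_{r}=4\wt N^{B_{r}}_{t}.
\]
Here we have used the stochastic Fubini theorem as in Section \ref{sec-rep},
which is possible because $\wt M^{x}_{t}$ is $\FF_{0}$--measurable.

By (\ref{alpha}), we may apply (\ref{weak}) to $\wt N_{t}$ and $\wt Q_{t}$ with
$g^{y}=L^{y}_{u}$, for any $u\le s$. Recall also that
$\wt A^{y}_{t}\to\frac23\wt L^{y}_{t}$ uniformly in $y$. Hence, in probability,
\begin{align*}
\int_{0}^{u}H_{r}\,dr&=4\int\wt N^{y}_{t}\,L^{y}_{u}\,dy\to0,\\
\int_{0}^{s}H_{r}^{2}\,dr
&=16\int(\wt Q^{y}_{t}+\wt A^{y}_{t})\,L^{y}_{s}\,dy\to\frac{32}{3}\,\beta_{s,t}.
\end{align*}
Lemma \ref{lem-clt}, on the interval $[0,s]$, now gives (\ref{clt-two}).\qed

\begin{thebibliography}{99}

\bibitem{C} S. Campese, {\em A limit theorem for moments in space of the
increments of Brownian local time}, Ann. Probab. {\bf 45} (2017), 1512--1542.

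\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij, {\em Limit theorems for
general functionals of Brownian local times}, arXiv:2311.01251.

\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen, {\em A CLT for the
$L^{2}$ modulus of continuity of Brownian local time}, Ann. Probab. {\bf 38}
(2010), 396--438; arXiv:0901.1102.

\bibitem{HN} Y. Hu and D. Nualart, {\em Stochastic integral representation of
the $L^{2}$ modulus of Brownian local time and a central limit theorem},
Electron. Commun. Probab. {\bf 14} (2009), 529--539; arXiv:0908.2473.

\bibitem{J} J. Jacod, {\em On continuous conditional Gaussian martingales and
stable convergence in law}, S\'eminaire de Probabilit\'es XXXI, Springer, 1997,
232--246.

\bibitem{MR1} M. B. Marcus and J. Rosen, {\em $L^{p}$ moduli of continuity of
Gaussian processes and local times of symmetric L\'evy processes}, Ann. Probab.
{\bf 36} (2008), 594--622.

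\bibitem{MR2} M. B. Marcus and J. Rosen, {\em A CLT for the $L^{2}$ moduli of
continuity of local times of L\'evy processes}, arXiv:0906.4770.

\bibitem{P} E. Perkins, {\em Local time is a semimartingale}, Z. Wahrsch. Verw.
Gebiete {\bf 60} (1982), 79--117.

\bibitem{RY} D. Revuz and M. Yor, {\em Continuous Martingales and Brownian
Motion}, third edition, Springer, Berlin, 1999.

\bibitem{Ro} H. Rootz\'en, {\em Limit distributions for the error in
approximations of stochastic integrals}, Ann. Probab. {\bf 8} (1980), 241--251.

\bibitem{R1} J. Rosen, {\em A stochastic calculus proof of the CLT for the
$L^{2}$ modulus of continuity of local time}, S\'eminaire de Probabilit\'es
XLIII, Springer, 2011, 95--104; arXiv:0910.2922.

\bibitem{R2} J. Rosen, {\em Continuous differentiability of renormalized
intersection local times in $R^{1}$}, arXiv:0910.2919.

\bibitem{V} M. Veraar, {\em The stochastic Fubini theorem revisited},
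Stochastics {\bf 84} (2012), 543--551.

\bibitem{Y} M. Yor, {\em Le drap brownien comme limite en loi des temps locaux
lin\'eaires}, S\'eminaire de Probabilit\'es XVII, Springer, 1983, 89--105.

\end{thebibliography}

\end{document}
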